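\documentclass[reqno,11pt]{article}

\usepackage{a4wide,bm,amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{{\rm M}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dm}{\,{\mathrm d}\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\fsm}{{\rm Test}(\M)}
\newcommand{\vsm}{{\rm TestV}(\M)}
\newcommand{\V}{\mathcal V}
\newcommand{\bnabla}{\bm\nabla}
\newcommand{\ru}[3]{\mathbf R(#1,#2)(#3)}
\newcommand{\rd}[4]{\bm{\mathcal R}(#1,#2,#3,#4)}
\newcommand{\lie}[2]{\pmb[#1,#2\pmb]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

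\title{Symmetries of the Riemann tensor on $\RCD$ spaces\\ from the symmetry of the Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Gigli's theorem that every $\RCD(K,\infty)$ space carries a distributional Riemann tensor with the usual algebraic properties. The argument rests on a three-term weak formula for the second covariant derivative and on the symmetry of the Hessian. The distributional Jacobi identity, which the original proof needs as an input, becomes a corollary.

\bigskip

\centerline{\bf R\'esum\'e}

\medskip

Nous donnons une preuve courte du th\'eor\`eme de Gigli selon lequel tout espace $\RCD(K,\infty)$ poss\`ede un tenseur de Riemann distributionnel ayant les propri\'et\'es alg\'ebriques usuelles. L'argument repose sur une formule faible \`a trois termes pour la d\'eriv\'ee covariante seconde et sur la sym\'etrie de la hessienne. L'identit\'e de Jacobi distributionnelle, n\'ecessaire \`a la preuve originale, devient un corollaire.
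\end{abstract}

\tableofcontents

\section{Introduction}

The second order calculus of \cite{Gigli14} equips each $\RCD(K,\infty)$ space with a Levi-Civita connection. Building on it, Gigli proved in \cite{Gigli19} that these spaces also have a Riemann tensor, defined by duality with test objects. It has the classical symmetries, satisfies the first Bianchi identity and is linear over test functions. The tensor has since been studied in \cite{BG23}, and the preprint \cite{OAI26} presents a proof, in dimension at least two, of the characterization of Alexandrov spaces conjectured in \cite{Gigli19}. Both works take the algebraic identities from \cite{Gigli19}, whose proof is the only one we know in this setting.

That proof adapts the textbook route and contains two substantial computations. In the first, iterated Lie brackets are expanded and integrated by parts to obtain a distributional Jacobi identity, from which the Bianchi identity follows. In the second, the curvature is expanded to obtain skew-symmetry in the last two entries. The symmetry in pairs is then reached by four applications of the Bianchi identity.

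The purpose of this note is to show that both computations can be avoided. On a smooth manifold, the curvature is obtained by antisymmetrizing $\la\nabla^2_{X,Y}Z,W\ra$ in $X,Y$, and
\begin{equation}\label{eq:idea}
\begin{split}
\la\nabla^2_{X,Y}Z,Z\ra&=\Hess\big(\tfrac12|Z|^2\big)(X,Y)-\la\nabla_XZ,\nabla_YZ\ra,\\
\la\nabla^2_{X,Y}\nabla g,Z\ra&=(\nabla_X\Hess g)(Y,Z).
\end{split}
\end{equation}
The first line is symmetric in $X,Y$, which gives skew-symmetry of the curvature in the last two entries. The second is symmetric in $Y,Z$, which then gives the Bianchi identity paired with $\nabla g$. On an $\RCD$ space $\nabla^2Z$ is only available in weak form, but both symmetries can be read directly from that form. Moreover, pairing with gradients is exactly what is needed, because test vector fields are sums of fields $f\nabla g$. After this, a single application of the Bianchi identity yields the symmetry in pairs.

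In this way we recover in full the construction of the tensor and \cite[Proposition 2.7]{Gigli19}, see Lemma \ref{le:ricci} and Theorem \ref{thm:main}. The Jacobi identity \cite[Proposition 2.5]{Gigli19} follows as Corollary \ref{cor:jacobi}. No result of \cite{Gigli19} is assumed, and the background calculus is the same as the one used there.

\bigskip

Some credits are in order. In the smooth case, deriving the Bianchi identity from the Ricci identity is classical, see e.g.\ \cite{Petersen11}. Weak Hessians like the one in Lemma \ref{le:hess} appear in \cite{Gigli14,Ketterer15,BG23,OAI26}, and that lemma is our counterpart of the divergence identity in \cite[Lemma 2.4]{Gigli19}. That the symmetry in pairs follows from the other ones is classical algebra, see \cite[\S9]{Milnor63} and, for an explanation through representation theory, \cite{Severa02}; we claim no novelty for the parity argument used here. Finally, the deduction of tensoriality from the symmetries is Gigli's, and so is the regrouping in Corollary \ref{cor:jacobi}, which we use in the opposite direction.

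\section{The curvature tensor and its symmetries on $\RCD(K,\infty)$ spaces}

Let $(\M,{\sf d},\mm)$ be an $\RCD(K,\infty)$ space with $K\in\R$. For $U\in L^2(T\M)$ and $u\in W^{1,2}(\M)$ we write $U(u):=\la\nabla u,U\ra$. As usual, $U\in D(\dv)$ means that there is $\dv U\in L^2(\mm)$ with $\int U(u)\dm=-\int u\dv U\dm$ for all such $u$. The test objects of \cite{Savare13,Gigli14} are
\[
\begin{split}
\fsm&:=\big\{f\in D(\Delta)\ :\ f\text{ is bounded and Lipschitz},\ \Delta f\in W^{1,2}(\M)\big\},\\
\vsm&:={\rm span}\big\{f\nabla g\ :\ f,g\in\fsm\big\}.
\end{split}
\]
When $\mm(\M)=\infty$ the constant $1$ is not a test function, so we add the gradients by hand and work with
\[
\V:=\vsm+\{\nabla g\ :\ g\in\fsm\}.
\]
We shall use only the following basic rules, for which we refer to \cite{Savare13} and \cite{Gigli14}, especially Sections 3.2--3.4 of the latter. Here $f,g\in\fsm$, $X,Y\in\V$ and $U,V\in L^2(T\M)$.
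\begin{itemize}
\item[i)] $\fsm$ is an algebra and is dense in $W^{1,2}(\M)$. In particular $fX\in\vsm$.
\item[ii)] $X$ is bounded, lies in $D(\dv)$ and has a covariant derivative, with $|\nabla X|_{\sf HS}\in L^2(\mm)$ and $|\nabla_UX|\leq|\nabla X|_{\sf HS}|U|$. Moreover
\[
\nabla_U(fX)=U(f)X+f\nabla_UX,\qquad\dv(fX)=X(f)+f\dv X.
\]
\item[iii)] $\la X,Y\ra\in W^{1,2}(\M)$ and $U(\la X,Y\ra)=\la\nabla_UX,Y\ra+\la X,\nabla_UY\ra$.
\item[iv)] $\la\nabla_U\nabla g,V\ra=\Hess g(U,V)$, and this is symmetric in $U,V$.
\end{itemize}
These rules also give $\dv X\in W^{1,2}(\M)$, since $\dv\nabla g=\Delta g$ and $\dv(f\nabla g)=\la\nabla f,\nabla g\ra+f\Delta g$. We put $[X,Y]:=\nabla_XY-\nabla_YX\in L^2(T\M)$.

The algebraic duals $\fsm'$ and $\vsm'$ are $\fsm$-modules via $(fT)(\cdot):=T(f\,\cdot)$. The objects introduced in \cite{Gigli19} take values in them.

\begin{definition}[Distributional derivative, bracket and curvature]\label{def:curv}
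Given $U\in D(\dv)$ and $V\in L^2(T\M)$, at least one of them bounded, set
\[
\bnabla_UV(W):=-\int\la\nabla_UW,V\ra+\la V,W\ra\dv U\dm,\qquad W\in\vsm.
\]
If also $V\in D(\dv)$, set $\lie UV:=\bnabla_UV-\bnabla_VU$. For $X,Y,Z,W\in\V$ set
\[
\begin{split}
\ru XYZ&:=\bnabla_X(\nabla_YZ)-\bnabla_Y(\nabla_XZ)-\bnabla_{[X,Y]}Z\ \in\vsm',\\
\rd XYZW(f)&:=\big(\ru XYZ\big)(fW),\qquad f\in\fsm.
\end{split}
\]
\end{definition}

The term $\bnabla_{[X,Y]}Z$ requires $[X,Y]\in D(\dv)$, which is checked in Lemma \ref{le:ricci}. We first observe that the Hessian stays symmetric for functions which are merely Sobolev.

\begin{lemma}[Symmetry of the weak Hessian]\label{le:hess}
Let $u\in W^{1,2}(\M)$, and let $f\in\fsm$ or $f\equiv1$. Then
\[
H_f(u;X,Y):=-\int Y(u)\dv(fX)+f\,(\nabla_XY)(u)\dm
\]
is symmetric in $X,Y\in\V$.
\end{lemma}

\begin{proof}
By ii) the expression is continuous in $u\in W^{1,2}(\M)$, so we may assume $u\in\fsm$. Then iii) and iv) give $Y(u)\in W^{1,2}(\M)$ and
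\[
H_f(u;X,Y)=\int f\big(X(Y(u))-(\nabla_XY)(u)\big)\dm=\int f\Hess u(X,Y)\dm.\qedhere
\]
\end{proof}

Our main tool is the following weak form of $\int f\la\nabla^2_{X,Y}Z,W\ra\dm$.

\begin{definition}[Weak second covariant derivative]
For $X,Y,Z,W\in\V$ and $f\in\fsm$ set
\begin{equation}\label{eq:D}
D_f(X,Y,Z,W):=-\int\la\nabla_YZ,W\ra\dv(fX)+f\la\nabla_{\nabla_XY}Z,W\ra+f\la\nabla_YZ,\nabla_XW\ra\dm.
\end{equation}
\end{definition}

By ii), each term is dominated by a product of two $L^2$ functions, so $D_f$ is a real 4-linear form on $\V$. It is related to the curvature in the expected way.

\begin{lemma}[Ricci identity]\label{le:ricci}
Let $X,Y,Z,W\in\V$ and $f\in\fsm$. Then $[X,Y]\in D(\dv)$, so that the curvature is well defined, and
\begin{equation}\label{eq:ricci}
\rd XYZW(f)=D_f(X,Y,Z,W)-D_f(Y,X,Z,W).
\end{equation}
\end{lemma}

\begin{proof}
For $u\in\fsm$, the equality $H_1(u;X,Y)=H_1(u;Y,X)$ and ii) give
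\[
\int[X,Y](u)\dm=\int\dv(uX)\dv Y-\dv(uY)\dv X\dm=-\int u\big(X(\dv Y)-Y(\dv X)\big)\dm.
\]
The last factor is in $L^2(\mm)$, hence $[X,Y]\in D(\dv)$ by density. Now Definition \ref{def:curv}, with ii) in the first line and iii) in the second, reads
\[
\begin{split}
\bnabla_X(\nabla_YZ)(fW)&=-\int\la\nabla_YZ,W\ra\dv(fX)+f\la\nabla_YZ,\nabla_XW\ra\dm,\\
\bnabla_{[X,Y]}Z(fW)&=\int f\la\nabla_{[X,Y]}Z,W\ra\dm.
\end{split}
\]
Since $[X,Y]=\nabla_XY-\nabla_YX$, this gives \eqref{eq:ricci}.
\end{proof}

We can now prove the main result, which applies in particular to vector fields in $\vsm$.

\begin{theorem}[Symmetries of the curvature]\label{thm:main}
For all $X,Y,Z,W\in\V$ and $f\in\fsm$ we have
\begin{subequations}
\begin{gather}
\rd XYZW=-\rd YXZW=-\rd XYWZ,\label{eq:skew}\\
\ru XYZ+\ru YZX+\ru ZXY=0,\label{eq:bianchi}\\
\rd XYZW=\rd ZWXY,\label{eq:pair}\\
\begin{aligned}
f\rd XYZW&=\rd{fX}YZW=\rd X{fY}ZW\\
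&=\rd XY{fZ}W=\rd XYZ{fW}.
\end{aligned}\label{eq:tensor}
\end{gather}
\end{subequations}
\end{theorem}

\begin{proof}
\emph{Skew-symmetry.} The first equality in \eqref{eq:skew} is clear from \eqref{eq:ricci}. By iii), the function $u:=\frac12|Z|^2$ is in $W^{1,2}(\M)$ and $\la\nabla_UZ,Z\ra=U(u)$ for every $U\in L^2(T\M)$. Thus \eqref{eq:D} becomes
\[
D_f(X,Y,Z,Z)=H_f(u;X,Y)-\int f\la\nabla_YZ,\nabla_XZ\ra\dm,
\]
which is symmetric in $X,Y$ by Lemma \ref{le:hess}. Hence $\rd XYZZ=0$, and the second equality follows by polarization.

\medskip

\emph{Bianchi identity.} It suffices to evaluate \eqref{eq:bianchi} on $f\nabla g$ for arbitrary $f,g\in\fsm$. Put $T(X,Y,Z):=D_f(X,Y,\nabla g,Z)$. By iv), formula \eqref{eq:D} becomes
\[
T(X,Y,Z)=-\int\Hess g(Y,Z)\dv(fX)+f\Hess g(\nabla_XY,Z)+f\Hess g(Y,\nabla_XZ)\dm,
\]
which is symmetric in $Y,Z$. Together with \eqref{eq:skew} and \eqref{eq:ricci}, this gives
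\[
\big(\ru XYZ\big)(f\nabla g)=\rd YX{\nabla g}Z(f)=T(Y,Z,X)-T(X,Y,Z).
\]
The sum of the right hand side over the cyclic permutations of $X,Y,Z$ telescopes to $0$.

\medskip

\emph{Symmetry in pairs.} Put $A(X,Y,Z,W):=\rd XYZW-\rd ZWXY$. Evaluating \eqref{eq:bianchi} on the fields $fY$ and using \eqref{eq:skew}, we get $A(X,Y,Z,Y)=0$. So $A$ changes sign under the transposition $(2\,4)$ of its entries, and by \eqref{eq:skew} also under $(1\,2)$ and $(3\,4)$. These generate all permutations, hence $A$ is alternating. In particular, $A$ is invariant under the exchange of the two pairs, which is an even permutation. But by definition this exchange turns $A$ into $-A$. Thus $A=0$.

\medskip

\emph{Tensoriality.} Both $f\rd XYZW$ and $\rd XYZ{fW}$ send $g\in\fsm$ to $\big(\ru XYZ\big)(fgW)$, so they agree. Any entry can be moved to the last place by \eqref{eq:skew} and \eqref{eq:pair}, and \eqref{eq:tensor} follows.
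\end{proof}

\begin{corollary}[Jacobi identity]\label{cor:jacobi}
For all $X,Y,Z\in\V$ we have
\[
\lie{[X,Y]}Z+\lie{[Y,Z]}X+\lie{[Z,X]}Y=0.
\]
\end{corollary}

\begin{proof}
The brackets are well defined by Lemma \ref{le:ricci}. By Definition \ref{def:curv}, the left hand side of \eqref{eq:bianchi} is the cyclic sum of
\[
\bnabla_Z(\nabla_XY)-\bnabla_Z(\nabla_YX)-\bnabla_{[X,Y]}Z=-\lie{[X,Y]}Z.\qedhere
\]
\end{proof}

\begin{remark}
The Sobolev regularity of $\dv X$, and the resulting fact that $[X,Y]\in D(\dv)$, served only to give a meaning to $\bnabla_{[X,Y]}Z$ and so to match the definitions of \cite{Gigli19}. Once \eqref{eq:ricci} is available, Lie brackets play no role in the proof of Theorem \ref{thm:main}.
\end{remark}

\end{document}
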